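\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bW}{\bm{W}}
\newcommand{\rot}{\nabla\times}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of solvability and regularity\\
for a quasilinear coupled magneto-quasistatic model}
\author{Claude}
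\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the magneto-quasistatic (MQS) approximation of Maxwell's equations
for a nonlinear, partly insulating medium with voltage-driven windings. Chill,
Reis and Stykel proved existence, uniqueness and regularity of solutions by
means of subgradients and nonlinear semigroup theory. We give an elementary
proof of their full theorem. A viscous term in the material law turns the
system into a Lipschitz ordinary differential equation in a Hilbert space. The
estimate that gives uniqueness also shows that the viscous solutions form a
Cauchy sequence, and one energy inequality yields all regularity statements.
The underlying coercivity inequality is proved as well, using Fourier series.
\end{abstract}

\section{Introduction}

At low frequencies the displacement current in Maxwell's equations is
negligible, and the laws of Faraday and Amp\`ere become
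\[
\rot\bm E=-\tfrac{\partial}{\partial t}\bB,\qquad
\rot\bH=\sigma\bm E+\bm J_{\rm ext}.
\]
Here $\sigma$ is the conductivity, and the magnetic field $\bH$ is related to
the flux density $\bB$ by $\bH=\nu(\cdot,|\bB|)\bB$ with a reluctivity $\nu$.
Suppose that the external current is carried by $m$ windings, so that
$\bm J_{\rm ext}=\chi\,\bm i$. In terms of a vector potential with
$\bB=\rot\bA$ and $\bm E=-\frac{\partial}{\partial t}\bA$, one obtains a
quasilinear equation for $\bA$ that is parabolic in the conductor and elliptic
in the insulator. Kirchhoff's law couples it to the currents $\bm i$ and the
applied voltages $\bm v$. The result is the coupled magneto-quasistatic (MQS)
system \eqref{eq:MQS} below.

For linear materials, the coupled system was solved by Nicaise and Tr\"oltzsch
\cite{NT14}. The field equation without coupling is treated in
\cite{AH12,PPTW21} in the linear case and in \cite{BLS05} in the quasilinear
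case. More recent work includes a fixed-point method for degenerate
time-periodic problems \cite{ES25} and an analysis of an eddy current brake
with linear materials \cite{FKRW26}. For the quasilinear coupled system,
existence, uniqueness and regularity are the main result of Chill, Reis and
Stykel \cite[Theorem~7.1]{CRS23}, on which the passivity analysis in
\cite{RS23} is built. Their proof transfers the magnetic energy to a second
Hilbert space by the theory of $j$-elliptic functionals \cite{CHK16}, applies
Brezis' theorem on subgradient flows \cite[Th\'eor\`eme~3.6]{Bre73} there, and
then recovers the potential and its measurability. It also relies on a
coercivity inequality from \cite{BLS05}.

We prove the same theorem without any of these results. The idea is to replace
the material law by
\[
\bH=\nu(\cdot,|\bB|)\bB+\varepsilon\tfrac{\partial}{\partial t}\bB .
\]
Since the new term acts in the insulator too, it removes the degeneracy, and
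Picard iteration solves the modified system. The energy inequality shows that
the new term tends to zero in $L^2$. Strong monotonicity then makes the
approximate potentials converge strongly, so the nonlinearity passes to the
limit by continuity. Initial values of infinite energy are covered by the same
limit: we approximate the initial value first and choose $\varepsilon$
afterwards. No theory of monotone operators or convex functionals is needed.

The individual devices are classical. Pseudo-parabolic approximation goes back
to Ting and Showalter \cite{Tin69,ST70}; see \cite{GGZ74} for nonlinear
equations. A Cauchy estimate for approximate solutions and the time weight $t$
also appear in Brezis' theory \cite{Bre73}, where the Yosida approximation is
used. Our proof of coercivity adapts the usual construction of regular
decompositions of vector fields, see \cite{Hip02}. From \cite{CRS23} we take
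the setting, the elimination of the current, the test function in the
uniqueness proof, and the short arguments for Lemma~\ref{lem:X}. The
contribution of this note is to combine these devices into a direct proof.

Section~\ref{sec:not} fixes notation and lists the facts on Sobolev spaces
that we quote. Section~\ref{sec:model} describes the model and its state
space. Weak solutions and their uniqueness are the subject of
Section~\ref{sec:sol}. After a chain rule for the magnetic energy in
Section~\ref{sec:energy}, we solve the viscous system in
Section~\ref{sec:visc} and prove the theorem in Section~\ref{sec:main}.

\section{Notation and Function Spaces}\label{sec:not}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. We write $|\cdot|$ for
the Euclidean norm, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner
product and norm of $L^2=L^2(\Omega;\R^3)$, and $\|\cdot\|_U$ for the
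$L^2$-norm over another open set $U$. For a Hilbert space $Y$, the spaces
$L^2_{\rm loc}((0,T];Y)$ and $H^1_{\rm loc}((0,T];Y)$ consist of the functions
that are of class $L^2$, respectively $H^1$, on $[s,T]$ for each $s>0$. Point
values in time refer to continuous representatives.

The space $H(\curl,\Omega)=\{\bA\in L^2:\rot\bA\in L^2\}$ carries the graph
norm. Its subspace $H_0(\curl,\Omega)$ of fields with zero tangential trace is
the closure of $C_c^\infty(\Omega;\R^3)$, see \cite[Section~I.2]{GR86}.
Approximation by test functions shows that extension by zero commutes with the
curl on $H_0(\curl,\Omega)$, and that for $\psi\in H^1_0(\Omega)$ and
$\bA\in H(\curl,\Omega)$,
\begin{equation}\label{eq:grad}
\nabla\psi\in H_0(\curl,\Omega),\qquad \rot\nabla\psi=0,\qquad
\langle\rot\bA,\nabla\psi\rangle=0 .
\end{equation}

We use two textbook facts on scalar functions. First, $H^1_0(\Omega)$ is the
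kernel of the trace, and a function that is $H^1$ on both sides of a Lipschitz
interface is $H^1$ across it if and only if the two traces agree. Second, for
a bounded Lipschitz open set $U$ there is a constant $c_U$ such that every
$\phi\in H^1(U)$ admits some $\widetilde\phi\in H^1(\R^3)$ with
\begin{equation}\label{eq:ext}
\nabla\widetilde\phi=\nabla\phi\ \text{ on }U,\qquad
\|\nabla\widetilde\phi\|_{\R^3}\le c_U\|\nabla\phi\|_U .
\end{equation}
To get $\widetilde\phi$, subtract from $\phi$ its mean on each component of
$U$, use Poincar\'e's inequality, and apply a bounded extension operator
$H^1(U)\to H^1(\R^3)$ \cite[Chapter~VI, Theorem~5]{Ste70}.

\section{Model Problem and Assumptions}\label{sec:model}

The assumptions in this section are those of \cite{CRS23}. They are in force
for the rest of the paper.

\subsection{The coupled MQS model}

Fix $T>0$ and a voltage $\bm v\in L^2([0,T];\R^m)$. With the outer normal
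$\bm n_o$ and the flux linkage $\Lambda\bA=\int_\Omega\chi^\top\bA\dd\xi$,
the system for the potential $\bA$ and the current $\bm i$ is
\begin{subequations}\label{eq:MQS}
\begin{align}
\tfrac{\partial}{\partial t}(\sigma\bA)
 +\rot\bigl(\nu(\cdot,|\rot\bA|)\,\rot\bA\bigr)&=\chi\,\bm i
 &&\text{in }\Omega\times(0,T],\label{eq:MQS1}\\
\ddt\Lambda\bA+R\,\bm i&=\bm v&&\text{on }(0,T],\label{eq:MQS2}\\
\bA\times\bm n_o&=0&&\text{on }\partial\Omega\times(0,T],\\
(\sigma\bA)(0)=\sigma\bA_0,\qquad(\Lambda\bA)(0)&=\Lambda\bA_0 .
 \label{eq:MQSic}
\end{align}
\end{subequations}

\subsection{The spatial domain}

\begin{assumption}[Geometry]\label{ass:omega}
The bounded Lipschitz domain $\Omega$ is simply connected. The conductor
$\Omega_C$ is a connected Lipschitz open set with
$\overline\Omega_C\subset\Omega$. The insulator
$\Omega_I=\Omega\setminus\overline\Omega_C$ is Lipschitz and has components
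$\Omega_{I,0},\dots,\Omega_{I,q}$ such that
\begin{enumerate}[a)]
\item $\Gamma_j=\partial\Omega_{I,j}$ is connected for $j=1,\dots,q$;
\item the boundary of $\Omega_{I,0}$ has two components, namely
$\partial\Omega$ and $\Gamma_0=\overline\Omega_{I,0}\cap\overline\Omega_C$.
\end{enumerate}
\end{assumption}

In particular, $\partial\Omega$ is connected, and $\partial\Omega_C$ is the
disjoint union of $\Gamma_0,\dots,\Gamma_q$.

\subsection{The state space, the initial value and the winding function}

Define
\begin{gather*}
G=\{\nabla\psi:\ \psi\in H^1_0(\Omega)\text{ is constant on each of }
\Gamma_0,\dots,\Gamma_q\},\\
X=G^\perp\subset L^2,\qquad V=X\cap H_0(\curl,\Omega).
\end{gather*}
With the norms of $L^2$ and $H(\curl,\Omega)$, respectively, $X$ and $V$ are
separable Hilbert spaces. In \cite{CRS23} they are called
$X(\Omega,\Omega_C)$ and $X_0(\curl,\Omega,\Omega_C)$. By \eqref{eq:grad}, the
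curl maps $V$ into $X$. Let $P$ be the orthogonal projection of $L^2$ onto $X$.

\begin{assumption}[Initial value and winding function]\label{ass:init}
The field $\bA_0$ and the columns of $\chi:\Omega\to\R^{3\times m}$ are
elements of $X$.
\end{assumption}

\begin{lemma}\label{lem:X}
\begin{enumerate}[a)]
\item Multiplication by the indicator function $\mathbf 1_{\Omega_C}$ maps $X$
into itself.
\item If $\bF\in H_0(\curl,\Omega)$, then $P\bF\in V$ and
$\rot P\bF=\rot\bF$. Moreover, $V$ is dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\psi\in H^1_0(\Omega)$ equal $c_j$ on $\Gamma_j$. The function equal to
$\psi-c_0$ on $\Omega_C$ and to $c_j-c_0$ on $\Omega_{I,j}$, $j=0,\dots,q$, has
matching constant traces on each $\Gamma_j$ and vanishes near $\partial\Omega$.
So its gradient $\mathbf 1_{\Omega_C}\nabla\psi$ lies in $G$. Thus
multiplication by $\mathbf 1_{\Omega_C}$ preserves $G$ and, being
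self-adjoint, also $G^\perp$.

b) The field $\bF-P\bF$ lies in the $L^2$-closure of $G$. By \eqref{eq:grad},
this closure consists of curl-free elements of $H_0(\curl,\Omega)$, which gives
the first claim. The second follows because $H_0(\curl,\Omega)$ is dense in
$L^2$.
\end{proof}

The next inequality is obtained in \cite{CRS23} from \cite[Lemma~4]{BLS05}. We
prove it directly by treating the exterior of $\Omega$ as a second conductor.

\begin{lemma}\label{lem:coerc}
There is $L_C>0$ such that
$\|\bA\|\le L_C\bigl(\|\bA\|_{\Omega_C}+\|\rot\bA\|\bigr)$ for all $\bA\in V$.
\end{lemma}

\begin{proof}
Extend $\bA$ by zero to a cube $Q=(-\pi\ell,\pi\ell)^3\supset\overline\Omega$
and write $\bA=\sum_{k\in\mathbb Z^3}a_ke^{\mathrm ik\cdot\xi/\ell}$. For
$k\ne0$, let $w_k$ be the component of $a_k$ orthogonal to $k$, so that
$|w_k|\le|k\times a_k|$. Put $\bW=\sum_{k\ne0}w_ke^{\mathrm ik\cdot\xi/\ell}$.
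The remaining terms, including the constant $a_0$, are gradients. Hence, by
Parseval's identity,
\[
\bA=\bW+\nabla\phi,\qquad \phi\in H^1(Q),\qquad
\|\bW\|_Q\le\ell\,\|\rot\bA\| .
\]
Take $\widetilde\phi$ as in \eqref{eq:ext} for
$U=\Omega_C\cup(Q\setminus\overline\Omega)$. Then $\psi=\phi-\widetilde\phi$
is constant on each component of $U$. Its trace is therefore constant on
$\partial\Omega_C$, and it is locally constant, hence constant, on the
connected surface $\partial\Omega$. Subtracting the latter constant shows that
$\nabla\psi|_\Omega\in G$. Consequently,
$\|\bA\|^2=\langle\bA,\bA-\nabla\psi\rangle
=\langle\bA,\bW+\nabla\widetilde\phi\rangle$, and
\[
\|\bA\|\le\|\bW\|_Q+c_U\|\bA-\bW\|_U
\le(1+c_U)\,\ell\,\|\rot\bA\|+c_U\|\bA\|_{\Omega_C}.\qedhere
\]
\end{proof}

\subsection{The material parameters}

\begin{assumption}[Material parameters]\label{ass:mat}\
\begin{enumerate}[a)]
\item $\sigma=\sigma_C\mathbf 1_{\Omega_C}$ for a constant $\sigma_C>0$.
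\item $\nu:\Omega\times[0,\infty)\to[0,\infty)$ is measurable, and there are
$m_\nu,L_\nu>0$ with
\[
m_\nu\le\frac{\nu(\xi,\zeta)\zeta-\nu(\xi,\varsigma)\varsigma}{\zeta-\varsigma}
\le L_\nu\qquad\text{for all }\xi\in\Omega,\ \zeta>\varsigma\ge0 .
\]
\item The matrix $R\in\R^{m\times m}$ is symmetric positive definite.
\end{enumerate}
\end{assumption}

The choice $\varsigma=0$ gives $m_\nu\le\nu(\xi,\zeta)\le L_\nu$ for
$\zeta>0$. The function $h(\xi,b)=\nu(\xi,|b|)b$ is measurable in $\xi$ and
continuous in $b\in\R^3$, so $\bH(\bB)=h(\cdot,\bB(\cdot))$ defines a map
$\bH:L^2\to L^2$ with $\bH(0)=0$. The following properties are well known.

\begin{lemma}\label{lem:H}
For each $\xi$, the map $h(\xi,\cdot)$ is $L_\nu$-Lipschitz and satisfies
$(h(\xi,a)-h(\xi,b))\cdot(a-b)\ge m_\nu|a-b|^2$. Hence $\bH$ is
$L_\nu$-Lipschitz, and
\[
\langle\bH(\bB_1)-\bH(\bB_2),\bB_1-\bB_2\rangle\ge m_\nu\|\bB_1-\bB_2\|^2
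\qquad\text{for all }\bB_1,\bB_2\in L^2 .
\]
\end{lemma}

\begin{proof}
We suppress $\xi$. Put $\zeta=|a|$, $\varsigma=|b|$ and
$\delta=\zeta\varsigma-a\cdot b\ge0$, and note that $\delta=0$ if
$\zeta\varsigma=0$. It suffices to compare
$|a-b|^2=(\zeta-\varsigma)^2+2\delta$ term by term with
\begin{align*}
(h(a)-h(b))\cdot(a-b)&=(\nu(\zeta)\zeta-\nu(\varsigma)\varsigma)(\zeta-\varsigma)
 +(\nu(\zeta)+\nu(\varsigma))\,\delta,\\
|h(a)-h(b)|^2&=(\nu(\zeta)\zeta-\nu(\varsigma)\varsigma)^2
 +2\nu(\zeta)\nu(\varsigma)\,\delta.\qedhere
\end{align*}
\end{proof}

\section{The Solution Concept}\label{sec:sol}

\begin{definition}[Weak solution {\cite[Definition~4.1]{CRS23}}]\label{def:sol}
A pair $(\bA,\bm i)$ is a \emph{weak solution} of \eqref{eq:MQS} if
\begin{enumerate}[a)]
\item $\bA\in L^2([0,T];V)$ and $\bm i\in L^2_{\rm loc}((0,T];\R^m)$;
\item $\sigma\bA$ and $\Lambda\bA$, as functions with values in $X$ and
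$\R^m$, are continuous on $[0,T]$, are of class $H^1_{\rm loc}$ on $(0,T]$,
and satisfy \eqref{eq:MQSic};
\item equation \eqref{eq:MQS2} holds almost everywhere, and so does, for each
$\bF\in V$,
\begin{equation}\label{eq:weak}
\ddt\langle\sigma\bA,\bF\rangle+\langle\bH(\rot\bA),\rot\bF\rangle
=\langle\chi\,\bm i,\bF\rangle .
\end{equation}
\end{enumerate}
\end{definition}

To eliminate the current, set $Z=X\times\R^m$ and
\[
\cE\bA=(\sqrt\sigma\bA,\;R^{-1/2}\Lambda\bA),\qquad
f=(0,\;R^{-1/2}\bm v)\in L^2([0,T];Z).
\]
The operator $\cE:X\to Z$ is well defined by Lemma~\ref{lem:X}~a), and it is
bounded. By Lemma~\ref{lem:coerc},
\begin{equation}\label{eq:norm}
\bigl(\|\cE\bA\|_Z^2+\|\rot\bA\|^2\bigr)^{1/2}
\quad\text{is an equivalent norm on }V .
\end{equation}
Let $\mathcal S$ be the space of all $\bA\in L^2([0,T];V)$ with
$\cE\bA\in C([0,T];Z)\cap H^1_{\rm loc}((0,T];Z)$. We say that
$\bA\in\mathcal S$ \emph{has residual} $\bm r\in L^2([0,T];L^2)$ if, almost
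everywhere on $[0,T]$,
\begin{equation}\label{eq:red}
\bigl\langle\ddt\cE\bA-f,\;\cE\bF\bigr\rangle_Z
+\bigl\langle\bH(\rot\bA)+\bm r,\;\rot\bF\bigr\rangle=0
\qquad\text{for all }\bF\in V .
\end{equation}
As $V$ is separable, it is immaterial whether the exceptional set of times may
depend on $\bF$, here and in \eqref{eq:weak}. Equation \eqref{eq:MQS2} says
that
\begin{equation}\label{eq:i}
\bm i=R^{-1}\bigl(\bm v-\ddt\Lambda\bA\bigr),
\end{equation}
and with this $\bm i$ the first term of \eqref{eq:red} equals
$\ddt\langle\sigma\bA,\bF\rangle-\langle\chi\,\bm i,\bF\rangle$. Thus
$(\bA,\bm i)$ is a weak solution if and only if $\bA\in\mathcal S$ has
residual $0$, $(\cE\bA)(0)=\cE\bA_0$, and \eqref{eq:i} holds.

\begin{proposition}[Stability and uniqueness]\label{prop:stab}
Let $\bA_1,\bA_2\in\mathcal S$ have residuals $\bm r_1,\bm r_2$, and put
$\bW=\bA_1-\bA_2$. Then for all $t\in[0,T]$,
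\begin{equation}\label{eq:stab}
\|(\cE\bW)(t)\|_Z^2+m_\nu\int_0^t\|\rot\bW\|^2\dd\tau
\le\|(\cE\bW)(0)\|_Z^2+\frac1{m_\nu}\int_0^t\|\bm r_1-\bm r_2\|^2\dd\tau .
\end{equation}
In particular, \eqref{eq:MQS} has at most one weak solution.
\end{proposition}

\begin{proof}
Subtract the two equations \eqref{eq:red} and take $\bF=\bW(t)$. By
Lemma~\ref{lem:H},
\[
\ddt\|\cE\bW\|_Z^2+2m_\nu\|\rot\bW\|^2
\le2\|\bm r_1-\bm r_2\|\,\|\rot\bW\|
\le\tfrac1{m_\nu}\|\bm r_1-\bm r_2\|^2+m_\nu\|\rot\bW\|^2 .
\]
Integrating over $[s,t]$ and letting $s\searrow0$ gives \eqref{eq:stab}. For
two weak solutions the right-hand side of \eqref{eq:stab} is zero. Then
$\bW=0$ by \eqref{eq:norm}, and the currents agree by \eqref{eq:i}.
\end{proof}

\section{The Magnetic Energy}\label{sec:energy}

The magnetic energy of $\bA\in V$ is
\[
E(\bA)=\int_\Omega\int_0^{|\rot\bA(\xi)|}\nu(\xi,\zeta)\,\zeta\dd\zeta\dd\xi .
\]
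The bounds on $\nu$ give
\begin{equation}\label{eq:E}
\tfrac{m_\nu}2\|\rot\bA\|^2\le E(\bA)\le\tfrac{L_\nu}2\|\rot\bA\|^2 .
\end{equation}
We only need to differentiate $E$ along curves that are differentiable in $V$.
A dot denotes the time derivative.

\begin{lemma}\label{lem:chain}
If $\bA\in H^1([0,T];V)$, then $t\mapsto E(\bA(t))$ is absolutely continuous,
and $\ddt E(\bA)=\langle\bH(\rot\bA),\rot\dot\bA\rangle$ almost everywhere.
\end{lemma}

\begin{proof}
The function $b\mapsto\int_0^{|b|}\nu(\xi,\zeta)\zeta\dd\zeta$ has the
$L_\nu$-Lipschitz gradient $h(\xi,\cdot)$. Taylor's formula, integrated over
$\Omega$, shows that for all $\bm C,\bF\in V$,
\[
\bigl|E(\bm C+\bF)-E(\bm C)-\langle\bH(\rot\bm C),\rot\bF\rangle\bigr|
\le\tfrac{L_\nu}2\|\rot\bF\|^2 .
\]
So $E$ is Fr\'echet differentiable on $V$ and Lipschitz on bounded sets. The
claim follows, since $\bA$ is absolutely continuous and almost everywhere
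differentiable in $V$.
\end{proof}

\section{On a Viscous Approximation of the MQS System}\label{sec:visc}

\begin{proposition}[Viscous solutions]\label{prop:visc}
For $\varepsilon>0$ and $\bA_*\in V$, there is $\bA\in H^1([0,T];V)$ with
$\bA(0)=\bA_*$ that has residual $\varepsilon\rot\dot\bA$. For each of the
weights $w(t)=1$ and $w(t)=t$, and for all $s\in[0,T]$,
\begin{multline}\label{eq:energy}
w(s)E(\bA(s))+\int_0^sw\,\Bigl(\tfrac12\|\cE\dot\bA\|_Z^2
+\varepsilon\|\rot\dot\bA\|^2\Bigr)\dd t\\
\le w(0)E(\bA_*)+\int_0^T\Bigl(\dot w\,E(\bA)+\tfrac w2\|f\|_Z^2\Bigr)\dd t .
\end{multline}
\end{proposition}

\begin{proof}
By \eqref{eq:norm}, $V$ is a Hilbert space, with an equivalent norm, for the
inner product
\[
(\bA,\bF)_\varepsilon=\langle\cE\bA,\cE\bF\rangle_Z
+\varepsilon\langle\rot\bA,\rot\bF\rangle .
\]
The Riesz representation theorem defines $g\in L^2([0,T];V)$ and $N:V\to V$
through
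\[
(g(t),\bF)_\varepsilon=\langle f(t),\cE\bF\rangle_Z,\qquad
(N(\bA),\bF)_\varepsilon=\langle\bH(\rot\bA),\rot\bF\rangle
\qquad\text{for all }\bF\in V .
\]
By Lemma~\ref{lem:H}, $N$ is Lipschitz, with constant $\lambda>0$, say.
Equation \eqref{eq:red} with $\bm r=\varepsilon\rot\dot\bA$ is precisely the
ordinary differential equation
\[
\dot\bA=g-N(\bA)\quad\text{in }V .
\]
The map $\bA\mapsto\bA_*+\int_0^{\,\cdot}(g-N(\bA))\dd t$ is a contraction on
$C([0,T];V)$ for the norm $\max_te^{-2\lambda t}\|\bA(t)\|_V$. Its fixed point
lies in $H^1([0,T];V)$ and is the required solution.

Now take $\bF=\dot\bA(t)$ in \eqref{eq:red}. By Lemma~\ref{lem:chain},
\[
\ddt E(\bA)+\|\cE\dot\bA\|_Z^2+\varepsilon\|\rot\dot\bA\|^2
=\langle f,\cE\dot\bA\rangle_Z
\le\tfrac12\|f\|_Z^2+\tfrac12\|\cE\dot\bA\|_Z^2 .
\]
Multiply by $w$, integrate over $[0,s]$, and integrate the first term by
parts. Since $w$, $\dot w$ and $E$ are nonnegative, this gives
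\eqref{eq:energy}.
\end{proof}

\section{Back to the MQS System: Existence and Regularity}\label{sec:main}

We can now prove \cite[Theorem~7.1]{CRS23}. Recall that
$\bH(\rot\bA)=\nu(\cdot,|\rot\bA|)\,\rot\bA$ and
$\Lambda\bA=\int_\Omega\chi^\top\bA\dd\xi$.

\begin{theorem}[Existence, uniqueness and regularity]\label{thm:main}
Let Assumptions~\ref{ass:omega}, \ref{ass:init} and~\ref{ass:mat} hold, and
let $T>0$ and $\bm v\in L^2([0,T];\R^m)$. Then \eqref{eq:MQS} has exactly one
weak solution $(\bA,\bm i)$. With $w(t)=t$, it satisfies
\begin{align}
\sqrt w\;\rot\bA&\in L^\infty([0,T];X),\label{eq:R1}\\
\sqrt w\;\ddt(\sigma\bA)&\in L^2([0,T];X),\label{eq:R2}\\
\sqrt w\;\ddt\Lambda\bA,\quad\sqrt w\;\bm i&\in L^2([0,T];\R^m),\label{eq:R3}\\
\sqrt w\;\bH(\rot\bA)&\in L^2([0,T];H(\curl,\Omega)).\label{eq:R4}
\end{align}
For almost all $t$, equations \eqref{eq:MQS1} and \eqref{eq:MQS2} hold in
$L^2$ and $\R^m$, respectively. If $\bA_0\in V$, then
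\eqref{eq:R1}--\eqref{eq:R4} also hold with $w=1$. In particular, in this case
\[
\rot\bA\in L^\infty([0,T];X),\quad \sigma\bA\in H^1([0,T];X),\quad
\Lambda\bA\in H^1([0,T];\R^m),\quad \bm i\in L^2([0,T];\R^m).
\]
\end{theorem}

\begin{proof}
Uniqueness is part of Proposition~\ref{prop:stab}.

\emph{Step 1: Convergence.} By Lemma~\ref{lem:X}~b), there are
$\bA_{0,n}\in V$ with $\bA_{0,n}\to\bA_0$ in $X$. If $\bA_0\in V$, we take
$\bA_{0,n}=\bA_0$. Next choose $\varepsilon_n>0$ so small that
$\varepsilon_n(1+E(\bA_{0,n}))\to0$. Let $\bA_n$ be the solution from
Proposition~\ref{prop:visc} for $\varepsilon_n$ and $\bA_{0,n}$, with residual
$\bm r_n=\varepsilon_n\rot\dot\bA_n$. Inequality \eqref{eq:energy} with $w=1$
gives
\begin{equation}\label{eq:res}
\int_0^T\|\bm r_n\|^2\dd t
\le\varepsilon_n\Bigl(E(\bA_{0,n})+\tfrac12\int_0^T\|f\|_Z^2\dd t\Bigr)
\longrightarrow0 .
\end{equation}
By \eqref{eq:stab}, therefore, $(\cE\bA_n)$ is a Cauchy sequence in
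$C([0,T];Z)$ and $(\rot\bA_n)$ is one in $L^2([0,T];L^2)$. In view of
\eqref{eq:norm}, there is $\bA$ such that
\[
\bA_n\to\bA\ \text{ in }L^2([0,T];V),\qquad
\cE\bA_n\to\cE\bA\ \text{ in }C([0,T];Z),\qquad(\cE\bA)(0)=\cE\bA_0 .
\]

\emph{Step 2: Bounds.} From now on, let $w(t)=t$, or let $w=1$ if
$\bA_0\in V$. The right-hand side of \eqref{eq:energy} for $\bA_n$ is bounded
by a constant $K$ independent of $n$. Indeed, $w(0)E(\bA_{0,n})$ equals $0$ or
$E(\bA_0)$, and $\int_0^TE(\bA_n)\dd t$ is bounded by \eqref{eq:E} and Step~1.
Using \eqref{eq:E} again, we get
\[
m_\nu\,w(t)\|\rot\bA_n(t)\|^2\le2K\quad\text{for all }t,\qquad
\int_0^Tw\,\|\ddt\cE\bA_n\|_Z^2\dd t\le2K .
\]
The first bound passes to the limit along an almost everywhere convergent
subsequence, which proves \eqref{eq:R1}. By the second, $(\cE\bA_n)$ is
bounded in $H^1([s,T];Z)$ whenever $w(s)>0$, and so it converges weakly to
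$\cE\bA$ in that space. Hence $\bA\in\mathcal S$. Weak lower semicontinuity of
the norm and the limit $s\searrow0$ give
$\sqrt w\,\ddt\cE\bA\in L^2([0,T];Z)$. If we define $\bm i$ by \eqref{eq:i},
this yields \eqref{eq:R2} and \eqref{eq:R3}.

\emph{Step 3: The weak equation.} By Lemma~\ref{lem:H} and Step~1,
$\bH(\rot\bA_n)+\bm r_n\to\bH(\rot\bA)$ in $L^2([0,T];L^2)$. By Step~2,
$\ddt\cE\bA_n\rightharpoonup\ddt\cE\bA$ in $L^2([s,T];Z)$ for every $s>0$. For
fixed $\bF\in V$, we may thus take the weak limit of \eqref{eq:red} in
$L^2([s,T])$. So $\bA$ has residual $0$, and $(\bA,\bm i)$ is a weak solution.

\emph{Step 4: The strong equation.} Put $\bm J=\chi\,\bm i-\ddt(\sigma\bA)$.
Then $\sqrt w\,\bm J\in L^2([0,T];X)$ by \eqref{eq:R2} and \eqref{eq:R3}. For
almost all $t$ and all $\bF\in C_c^\infty(\Omega;\R^3)$,
Lemma~\ref{lem:X}~b) and \eqref{eq:weak} give
\[
\langle\bH(\rot\bA),\rot\bF\rangle=\langle\bH(\rot\bA),\rot P\bF\rangle
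=\langle\bm J,P\bF\rangle=\langle\bm J,\bF\rangle .
\]
This says that $\rot\bH(\rot\bA)=\bm J$, which is \eqref{eq:MQS1}. Since
$\bH(\rot\bA)\in L^2([0,T];L^2)$, we also obtain \eqref{eq:R4}.
\end{proof}

\begin{remark}
\begin{enumerate}[a)]
\item For $\bA_0\in V$, the estimates \eqref{eq:stab} and \eqref{eq:res} show
that the viscous solutions converge in $L^2([0,T];V)$ at the rate
$O(\sqrt\varepsilon)$.
\item The proof uses the Lipschitz continuity and strong monotonicity of
$\bH$, which are hypotheses of the theorem. It bypasses the abstract result
\cite[Theorem~6.2]{CRS23} on general convex $\cE$-elliptic functionals and
does not reprove it.
\end{enumerate}
\end{remark}

\section{Conclusion}

The existence, uniqueness and regularity theorem for the coupled MQS system
follows from Picard iteration and two estimates. Testing with the difference
of two solutions gives uniqueness and the convergence of the viscous
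approximation. Testing with the time derivative makes the residual small and
gives the regularity, for initial values of finite and of infinite energy.

\end{document}
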